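\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Integer superharmonic matrices on the $F^{(k)}$-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set $\Gamma_k$ of quadratic growths of integer superharmonic functions on the directed lattice $F^{(k)}$. For every $k\ge 2$ we prove that the hyperbola in which two adjacent harmonic cones meet lies on the boundary of $\Gamma_k$. The case $k=2$ is Bou-Rabee's characterization of the $F$-lattice, of which we obtain a short proof. We also show that $\Gamma_k$ contains the cone over every circle of an explicit arithmetic arrangement, and that for $k\ge3$ it has infinitely many inequivalent maximal elements. The proofs use a discrete Legendre transform and the KKM lemma in place of a recursive construction of odometers.
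\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$, put $m=k-1$, and let
\[
\Lambda=\{x\in\Z^2: x_1+x_2\equiv0 \pmod k\},\qquad
e(x)=\begin{cases} e_1&\text{if }x\in\Lambda,\\ e_2&\text{otherwise.}\end{cases}
\]
The {\it $F^{(k)}$-lattice} is the directed graph on $\Z^2$ which joins each $x$ to $x\pm e(x)$. A function $g:\Z^2\to\Z$ is {\it integer superharmonic} if
\begin{equation}\label{eq:super}
\Delta g(x):=g(x+e(x))+g(x-e(x))-2g(x)\le0\qquad\text{for all }x\in\Z^2 .
\end{equation}
For a real symmetric $2\times2$ matrix $A=(a_{ij})$ write $Q_A(x)=\frac12x^TAx$. A function has {\it growth} $A$ if it equals $Q_A(x)+o(|x|^2)$. We denote by $\Gamma_k$ the set of growths of integer superharmonic functions. We write $A\le A'$ when $A'-A$ is positive semidefinite, and call $\{A:A\le A'\}$ the {\it cone} of $A'$.

In this article we determine $\Gamma_k$ over an explicit region for every $k$, and give an arithmetic inner bound for it everywhere. When $k=2$ the region and its symmetric images cover everything.

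\subsection{Background}
Pegden and Smart \cite{PS} showed that the scaling limit of the Abelian sandpile solves a partial differential equation which is determined by the set of integer superharmonic matrices. Levine, Pegden, and Smart \cite{LPS} computed this set for the square lattice, where it is a union of cones over an Apollonian circle packing. Bou-Rabee \cite{BR} computed it for the $F$-lattice, which is $F^{(2)}$, confirming a 2013 conjecture of Smart. There the cones overlap, and the difficulty is to show that nothing lies above the hyperbolas in which they meet.

The lattices $F^{(k)}$ were introduced in \cite[Section 1.3]{BR}. That paper exhibits their harmonic polynomials and a few explicit odometers, and reports numerical pictures of $\Gamma_3$, $\Gamma_4$ and $\Gamma_5$. It leaves the case $k\ge3$ open and identifies two tasks: to treat all the circles seen in those pictures, and to treat the hyperbolas between overlapping ones. We are not aware of later work on either.

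\subsection{Main results}
We use the coordinates
\[
\tau(A)=1+a_{11}+ma_{22}\in\R,\qquad \zeta(A)=a_{11}-ma_{22}+2\sqrt m\,a_{12}\,\I\in\C .
\]
Since $4m\det A=(\tau(A)-1)^2-|\zeta(A)|^2$, we have $A\le A'$ exactly when $|\zeta(A')-\zeta(A)|\le\tau(A')-\tau(A)$. Thus the cone of $A'$ has slope one, and meets the plane $\tau=0$ in a disk of radius $\tau(A')$ when this is positive.

The matrices
\[
D=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad E=\frac1k\begin{bmatrix}-m&1\\1&1\end{bmatrix}
\]
are growths of integer harmonic functions, so $\Gamma_k$ is invariant under translation by $\mathcal L=\Z D+\Z E$. The cones of $0$ and $E$ overlap. Their boundaries meet, in the half-space $\tau\ge0$, along the arc of hyperbola
\begin{equation}\label{eq:hyperbola}
H_\kappa=\frac{-1}{\kappa^2-k}\begin{bmatrix}(\kappa-1)^2&1-\kappa\\1-\kappa&1\end{bmatrix},\quad k\le\kappa<\infty,
\qquad H_\infty=\begin{bmatrix}-1&0\\0&0\end{bmatrix}.
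\end{equation}
Let $\mathcal R_k\subset\C$ be the closed rhombus with vertices $0$, $\zeta(H_\infty)$, $\zeta(E)$, $\zeta(H_k)$. These are the centers of the two base circles and the two points where the circles cross. Our first theorem extends the hyperbola theorem \cite[Theorem 1.2]{BR} from $k=2$ to all $k$.

\begin{theorem}\label{thm:hyperbola}
For every $k\ge2$ and $k\le\kappa\le\infty$, the matrix $H_\kappa$ lies on the boundary of $\Gamma_k$. Consequently, if $\zeta(A)\in\mathcal R_k$, then $A\in\Gamma_k$ if and only if $A\le0$ or $A\le E$.
\end{theorem}

The proof does not use \cite{BR}, and its first case contains the main theorem of that paper.

\begin{cor}[{\cite[Theorem 1.1]{BR}}]\label{cor:F}
$\Gamma_2$ is the union of the cones of the matrices in $\mathcal L$.
\end{cor}

For larger $k$ there are further cones. Call $P$ a {\it peak} if, for some integer $r\ge1$,
\begin{equation}\label{eq:peak}
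\tau(P)=\frac1r,\qquad rP\Lambda\subset\Z^2,\qquad rk\det P\in\Z .
\end{equation}
The matrices of $\mathcal L$ are peaks with $r=1$. When $k=3$, the matrix $-\frac13\left[\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right]$ is a peak with $r=3$ which lies in none of their cones.

\begin{theorem}\label{thm:peaks}
For every $k\ge2$, the set $\Gamma_k$ contains the cone of every peak and the half-space $\{\tau\le0\}$.
\end{theorem}

Our last theorem shows that the $F$-lattice is the only member of the family which finitely many cones and their translates describe.

\begin{theorem}\label{thm:infinite}
For every $k\ge3$, the set $\Gamma_k$ has infinitely many maximal elements with $\tau>0$, no two of which differ by an element of $\mathcal L$.
\end{theorem}

\subsection{Kleinian bugs}
It is suggested in \cite{BR} that $\Gamma_k$ is governed by a Kleinian bug in the sense of Kapovich and Kontorovich \cite{KK}. The base circles of the peaks give an explicit candidate. They have integer curvatures $r$, and they resemble the Schmidt arrangements of Stange \cite{Stange} and their generalizations by Martin \cite{Martin}.

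\begin{conj}\label{conj}
For every $k\ge2$, a matrix $A$ lies in $\Gamma_k$ if and only if $\tau(A)\le0$ or $A$ lies in the cone of a peak.
\end{conj}

We prove the `if' direction for all $k$. We prove the `only if' direction over the rhombi $\mathcal R_k+\zeta(\mathcal L)$ for all $k$, and everywhere for $k=2$. For $k\ge3$ we do {\it not} prove it elsewhere. In particular, we do not show that any given peak with $r\ge2$ is maximal, and the hyperbolas between the smaller cones remain open.

\section{Proof outline and comparison to previous work}

Both \cite{LPS} and \cite{BR} construct, by a recursion on tiles, one function which does two jobs. It is superharmonic, which places its growth in $\Gamma$, and it is recurrent, which keeps its growth out of the interior. We separate the two jobs and construct no tiles. As a result we do not recover the description of the odometers in \cite[Theorem 1.3]{BR}.

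For the upper bound, we minimize a superharmonic function along rows and then maximize over the rows. The first operation produces an exactly concave function on $F^{(k)}$, so no information is lost in the second. The resulting Legendre transform obeys a local rule. In the transformed variables the hyperbola is a straight half-line, and one explicit test function handles all of its points at once. The local rule comes from propagating a zero by integrality. A similar propagation on the square lattice, applied to quadratic test functions, was used by Kalinin \cite[Lemma 2]{Kalinin}.

For the lower bound, we place a sink on a torus and take the least function which is superharmonic away from it. This is an analogue of a reduced divisor \cite{BN}. The average slope of the function gives two free parameters, and we choose them topologically so that the sink is not needed. The count which makes this possible is a real-valued form of Dhar's burning algorithm \cite{Dhar}, combined with the relation between recurrence and feedback arc sets due to Perrot and Pham \cite{PP}.

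The steps are as follows.
\begin{enumerate}
\item Record the basic structure of $\Gamma_k$ (Section \ref{sec:basic}).
\item Derive the local rule for the transform (Section \ref{sec:transform}).
\item Violate the rule above the hyperbola (Section \ref{sec:hyperbola}).
\item Realize every peak using the KKM lemma (Section \ref{sec:peaks}).
\item Show that finitely many cones cannot cover the peaks which accumulate at $H_\infty$ (Section \ref{sec:infinite}).
\end{enumerate}

\section{Basic structure}\label{sec:basic}

\subsection{Cycles and harmonic functions}
We orient arcs as $x\to x\pm e(x)$, which is opposite to the convention of \cite{BR} but gives the same Laplacian. The arcs are partitioned by the following directed cycles, $m$ of them for each $z\in\Lambda$:
\begin{equation}\label{eq:cycles}
z\to z+e_1\to z+e_1-e_2\to z-e_2\to z,
\qquad
z+je_2\leftrightarrow z+(j+1)e_2\quad(1\le j\le k-2).
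\end{equation}
Hence the graph is Eulerian and, being connected, strongly connected. If $L\subset\Lambda$ has index $r$ and $u-Q_A$ is the sum of a linear function and an $L$-periodic function, then
\begin{equation}\label{eq:sum}
\sum_{x\in\Z^2/L}\Delta u(x)=r(a_{11}+ma_{22})=r(\tau(A)-1).
\end{equation}

Integer superharmonicity is preserved by translating by $\Lambda$ and by adding an integer affine function. The functions
\[
x_1x_2\qquad\text{and}\qquad \max_{j\in\Z}\Big(j(x_1+x_2)-k\frac{j(j-1)}2\Big)-\frac{x_1(x_1-1)}2
\]
are integer valued and harmonic, with growths $D$ and $E$. So $\mathcal L\subset\Gamma_k$ and $\Gamma_k+\mathcal L=\Gamma_k$.

\subsection{Closedness}
The next lemma is the analogue of \cite[Lemma 3.4]{LPS}.

\begin{lemma}\label{lem:closed}
The set $\Gamma_k$ is closed, contains the cone of each of its elements, and lies in $\{\tau\le1\}$.
\end{lemma}

\begin{proof}
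{\it Step 1: Local pieces.} For the first two claims, suppose that for every $j\ge1$ some element of $\Gamma_k$ is at least $A-I/j$. We show that $A\in\Gamma_k$. For each $j$ there is an integer superharmonic function bounded below by $Q_A-|x|^2/j-C_j$. Translate it by $\Lambda$ and add integer affine functions. This gives a constant $K_j$ such that, for all $z\in\Z^2$, $p\in\R^2$ and $c\in\R$, some integer superharmonic $f$ satisfies
\begin{equation}\label{eq:piece}
f(x)\ge c+p\cdot(x-z)+Q_A(x-z)-\tfrac2j|x-z|^2\quad\text{for all }x,\qquad f(z)\le c+K_j .
\end{equation}
We may assume that $K_j$ is positive and increasing.

{\it Step 2: Gluing.} Put $R_j=(jK_{j+1})^{1/2}$. Choose $0=N_1<N_2<\cdots$ with $N_{j+1}\ge K_{j+1}$ and $N_{j+2}\ge N_{j+1}+R_j+1$, and define $j(x)$ by $N_{j(x)}\le|x|<N_{j(x)+1}$. Let $\omega=6/\max(j-1,1)$ on $[N_j,N_{j+1})$ and
\[
\phi(x)=Q_A(x)-\int_0^{|x|}\!\int_0^s\omega(t)\,dt\,ds .
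\]
Then $\phi$ has growth $A$. Since $\omega$ is nonincreasing, $D^2\phi\le A-\frac6jI$ almost everywhere on $\{|x|<N_{j+2}\}$. For $z\in\Z^2$ let $f_z$ be given by \eqref{eq:piece} with $j=j(z)$, $c=\phi(z)$ and $p=\nabla\phi(z)$. Then
\[
f_z(x)\ge\phi(x)+|x-z|^2/j\quad\text{when }|x-z|\le R_j+1 .
\]
Set $g(x)=\min\{f_z(x):|x-z|\le R_{j(z)}+1\}$. We have $\phi\le g\le\phi+K_{j(x)}$, so $g$ has growth $A$. If $z$ attains the minimum at $x$ and $j=j(z)$, then $|x-z|^2/j\le K_{j(x)}\le K_{j+1}$, that is, $|x-z|\le R_j$. Therefore $g\le f_z$ at the neighbors of $x$, and $\Delta g(x)\le\Delta f_z(x)\le0$.

{\it Step 3: The bound on $\tau$.} Suppose $g$ has growth $A$ with $\tau(A)>1$. Choose $A'=A-\epsilon I$ with $\epsilon>0$ and $\tau(A')>1$. By \eqref{eq:sum} there is a $\Lambda$-periodic $\psi$ for which $\Delta(Q_{A'}+\psi)$ is a positive constant. The function $g-Q_{A'}-\psi$ attains its minimum, and at that point $\Delta g>0$.
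\end{proof}

\subsection{Normalized functions}
A {\it column segment} is a set $\{z+je_2:0\le j\le k\}$ with $z\in\Lambda$. We say that $G:\Z^2\to\Z$ is {\it normalized} if
\begin{enumerate}[label=(N\arabic*)]
\item $G(x+e_1)+G(x-e_1)\le2G(x)+1$ for all $x\in\Lambda$, and
\item $G$ is concave on every column segment.
\end{enumerate}
Equivalently, $G-x_1(x_1-1)/2$ is integer superharmonic. Thus $A\in\Gamma_k$ if and only if some normalized function has growth $A-H_\infty$. Normalized functions are preserved by translating by $\Lambda$, by adding integer affine functions, and by $x\mapsto-x$.

\section{A Legendre transform}\label{sec:transform}

In this section and the next we write points of $\Z^2$ as $(x,y)$. Let $G$ be normalized with growth $B$, where $b_{11}>0>\det B$. For integers $p,q,y$ define
\[
M(p,y)=\min_{x\in\Z}\big(G(x,y)-px\big),\qquad c(p,q)=\max_{y\in\Z}\big(M(p,y)-qy\big).
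\]

\begin{lemma}\label{lem:transform}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $M$ and $c$ are finite and integer valued, and $c$ has growth $-B^{-1}$.
\item The minimum defining $M(p,y)$ is attained at a point $(x,y)\notin\Lambda$.
\item $M(p,\cdot)$ is concave, and $M(p,y)=\min_{q\in\Z}(c(p,q)+qy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transform $G\mapsto c$ is monotone. Applied to $Q_B$ with real variables, it gives the critical value $Q_{-B^{-1}}(p,q)$. Restricting $x$ and $y$ to the integers changes this by a bounded amount. Since $Q_{B-\epsilon I}-C_\epsilon\le G\le Q_{B+\epsilon I}+C_\epsilon$ for every $\epsilon>0$, part (a) follows.

If the minimum is attained at $(x,y)\in\Lambda$, the values at $(x\pm1,y)$ exceed it by nonnegative integers whose sum is at most one, by (N1). So one of these two points is also a minimizer, and it is not in $\Lambda$. This proves (b).

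At a minimizer outside $\Lambda$, (N2) gives
\[
M(p,y+1)+M(p,y-1)\le G(x,y+1)+G(x,y-1)-2px\le2M(p,y).
\]
A concave integer sequence has a supporting line of integer slope at every point, which gives the formula in (c).
\end{proof}

We now state the local rule.

\begin{prop}\label{prop:rule}
There are no $\eta\in\Z^2$ and $z\in\Lambda$ for which
\[
\delta(\xi):=c(\eta+\xi)-c(\eta)+z\cdot\xi
\]
satisfies
\begin{equation}\label{eq:rule}
\delta(0,\pm1)\ge1\qquad\text{and}\qquad\delta(\pm(1,j))\ge-m\min(j,1)\quad\text{for all }j\in\Z .
\end{equation}
\end{prop}

\begin{proof}
Suppose otherwise. The normalized function $v\mapsto G(v+z)-\eta\cdot(v+z)-c(\eta)$ has transform $\delta$. So we may assume that $c=\delta$, and in particular $c(0,0)=0$.

{\it Step 1: A nonpositive column segment.} The concave integer sequence $M(0,\cdot)$ has maximum zero, attained on an interval $[y_0,y_1]$. Off this interval its slopes are at least one in absolute value, so $c(0,1)=-y_0$ and $c(0,-1)=y_1$. By \eqref{eq:rule}, $M(0,y)=0$ for $y=-1,0,1$.

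Lemma \ref{lem:transform}(b) provides $x\not\equiv0\pmod k$ with $G(x,0)=0$. Both values $G(x,\pm1)$ are nonnegative, so by (N2) both vanish. By concavity, $G\le0$ on the whole column segment through $(x,0)$.

{\it Step 2: Its endpoint is positive.} The hypotheses are symmetric under $(x,y)\mapsto(-x,-y)$, so we may assume $x\ge1$. The upper endpoint of the segment is $(x,y)$, where $1\le y\le m$ and $x+y$ is a positive multiple of $k$. By Lemma \ref{lem:transform}(c) and \eqref{eq:rule},
\[
M(1,y)\ge\min_{j\in\Z}\big(jy-m\min(j,1)\big)\ge y-m .
\]
Indeed, the terms with $j\ge1$ are at least $y-m$, and those with $j\le0$ equal $j(y-m)\ge0$. Hence
\[
G(x,y)\ge x+M(1,y)\ge x+y-m\ge1,
\]
contradicting Step 1.
\end{proof}

\section{The hyperbola}\label{sec:hyperbola}

\subsection{A test function}
For $a,b\in\R$ with fractional parts $\{a\},\{b\}$, let
\[
\Psi(a,b)=ab-\{a\}\{b\}+\min(\{a\},\{b\}).
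\]
Then $\Psi-ab$ is bounded, $\Psi=\min(a,b)$ on $(0,1)^2$, and for all integers $\alpha,\beta$ and reals $s,t$,
\begin{equation}\label{eq:shift}
\Psi(\alpha+s,\beta+t)=\alpha\beta+\beta s+\alpha t+\Psi(s,t).
\end{equation}

\begin{lemma}\label{lem:Psi}
Suppose $s,t\notin\Z$ are both positive or both less than one. Then $\Psi(s,t)\ge\min(s,t)$, with equality only if $(s,t)\in(0,1)^2$.
\end{lemma}

\begin{proof}
The difference $\Psi(s,t)-\min(s,t)$ is invariant under $(s,t)\mapsto(1-s,1-t)$ and under exchanging $s$ and $t$. So it suffices to treat $s>0$ and $t>1$. There \eqref{eq:shift} gives
\[
\Psi(s,t)=\lfloor t\rfloor s+\lfloor s\rfloor\{t\}+\min(\{s\},\{t\})>s. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyperbola}}
Put $W=\kappa^2-k$. The matrix $-H_\kappa$ is positive semidefinite of rank one, and so is
\[
E-H_\kappa=\frac1{kW}\begin{bmatrix}(\kappa-k)^2&\kappa(\kappa-k)\\\kappa(\kappa-k)&\kappa^2\end{bmatrix}.
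\]
In particular $H_\kappa\in\Gamma_k$ by Lemma \ref{lem:closed}. The boundary of $\Gamma_k$ is closed, so we may assume $\theta:=\kappa-k\in(0,\infty)$. Suppose, for a contradiction, that $H_\kappa$ is an interior point.

{\it Step 1: Transform.} We have
\[
B:=H_\kappa-H_\infty=\frac1W\begin{bmatrix}2\kappa-k-1&\kappa-1\\\kappa-1&-1\end{bmatrix},
\qquad
-B^{-1}=\begin{bmatrix}-1&1-\kappa\\1-\kappa&2\kappa-k-1\end{bmatrix}.
\]
Thus $b_{11}>0>\det B=-1/W$, and
\[
Q_{-B^{-1}}(p,q)=c_0(p,q)+\theta q(q-p),\qquad\text{where }c_0(p,q)=-\frac{p^2}2-mpq+\frac m2q^2 .
\]
Note that $\nabla c_0(p,q)=(-p-mq,\,-mp+mq)$ lies in $\Lambda$ for integers $p,q$.

For small $\epsilon>0$ there is a normalized function with growth $B+\epsilon I$. Let $c$ be its transform. Choose $a_0,b_0\in\R$ so that
\[
a=\theta q+a_0\qquad\text{and}\qquad b=\frac\theta k(q-p)+b_0
\]
are never integers for $(p,q)\in\Z^2$, and define
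\[
\tilde c(p,q)=c_0(p,q)+\frac k\theta\Psi(a,b)-\frac{(k+1)q-p}2 .
\]
This function has growth $-B^{-1}$. By Lemma \ref{lem:transform}(a), $c-\tilde c$ has growth $\epsilon B^{-1}(B+\epsilon I)^{-1}$, which is positive definite for small $\epsilon$. Hence $c-\tilde c$ has a finite, nonempty set of minimizers.

{\it Step 2: Choice of a minimizer.} Fix integers $\alpha,\beta$ such that some minimizer has
\[
(s,t):=(a-\alpha,\,b-\beta)\in(0,1)^2 .
\]
Among these minimizers let $\eta$ have the largest value of $|s-t|$. Put
\[
z=-\nabla c_0(\eta)-(-\alpha,\alpha+k\beta)\in\Lambda,
\]
and let $\delta$ be as in Proposition \ref{prop:rule}.

Let $\xi$ be one of the vectors $\pm(0,1)$ or $\pm(1,j)$ with $j\in\Z$. Moving from $\eta$ to $\eta+\xi$ changes $(s,t)$ to $(s',t')=(s+d_1,t+d_2)$, where $d_1=\theta\xi_2$ and $d_2=\frac\theta k(\xi_2-\xi_1)$. For these $\xi$ we have $d_1d_2\ge0$, so $s'$ and $t'$ are both positive or both less than one. Using minimality with \eqref{eq:shift}, and then Lemma \ref{lem:Psi},
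\begin{align*}
\delta(\xi)&\ge c_0(\xi)+\frac k\theta\big(\Psi(s',t')-\min(s,t)\big)-\frac{(k+1)\xi_2-\xi_1}2\\
&\ge c_0(\xi)+\frac k\theta\big(\min(s',t')-\min(s,t)\big)-\frac{(k+1)\xi_2-\xi_1}2\\
&\ge c_0(\xi)+\min(k\xi_2,\,\xi_2-\xi_1)-\frac{(k+1)\xi_2-\xi_1}2\\
&=c_0(\xi)-\frac12|\xi_1+m\xi_2|=:\lambda(\xi).
\end{align*}

We claim that $\delta(\xi)>\lambda(\xi)$ whenever $\xi_1+m\xi_2\ne0$, that is, whenever $d_1\ne d_2$. Equality in the first line means that $\eta+\xi$ is a minimizer. Equality in the second forces $(s',t')\in(0,1)^2$. Equality in the third forces $(s-t)(d_1-d_2)\ge0$, and then $|s'-t'|>|s-t|$. Together these contradict the choice of $\eta$.

{\it Step 3: The rule is violated.} The function $\lambda$ is even, $\lambda(0,1)=0$, and
\[
\lambda(1,j)=\begin{cases}
-1+\frac m2j(j-3)\ \ge\ -1-m\min(j,1)&\text{if }j\ge0,\\[2pt]
\frac m2j(j-1)\ \ge\ -mj&\text{if }j\le-1 .
\end{cases}
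\]
The strict inequality of Step 2 applies to $\pm(0,1)$ and to $\pm(1,j)$ with $j\ge0$. Since $\delta$ is integer valued, it satisfies \eqref{eq:rule}. This contradicts Proposition \ref{prop:rule}, and so $H_\kappa\in\partial\Gamma_k$.

{\it Step 4: The rhombus.} The point $\zeta(H_\kappa)$ is at distance $1-\tau(H_\kappa)$ from both $0$ and $\zeta(E)$. As $\kappa$ varies it therefore covers the diagonal of $\mathcal R_k$ joining $\zeta(H_k)$ to $\zeta(H_\infty)$. So if $\zeta(A)\in\mathcal R_k$, then $\zeta(A)=\zeta(A')$ for some $A'$ on a segment from an $H_\kappa$ to $0$ or to $E$.

Suppose $A\in\Gamma_k$. If $\tau(A)>\tau(A')$, then $A-H_\kappa$ is positive definite, and $H_\kappa$ is interior by Lemma \ref{lem:closed}. Hence $A\le A'$, which gives $A\le0$ or $A\le E$. The converse follows from Lemma \ref{lem:closed}. \qed

\begin{proof}[Proof of Corollary \ref{cor:F}]
When $k=2$, the rhombus is the square with vertices $0,-1,-1+\I,\I$, and $\zeta(\mathcal L)=(1+\I)\Z[\I]$. The reflection $x_2\mapsto-x_2$ preserves $F^{(2)}$ and conjugates $\zeta$. The translates by $\zeta(\mathcal L)$ of the square and of its conjugate cover $\C$, so Theorem \ref{thm:hyperbola} applies to every $A$.
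\end{proof}

\section{Peaks}\label{sec:peaks}

We use the two-dimensional KKM lemma \cite{KKM} in the following form. {\it If three closed sets cover a triangle and the $i$th set is disjoint from the $i$th side, then the three sets have a common point.}

\begin{prop}\label{prop:exist}
Let $A$ have rational entries, let $L=\{v\in\Lambda:Av\in\Z^2\}$, and let $r=[\Lambda:L]$. If $r\tau(A)<2$, then $A\in\Gamma_k$.
\end{prop}

\begin{proof}
For a real function $u$ put
\[
\Delta^*u(x)=\lceil u(x+e(x))-u(x)\rceil+\lceil u(x-e(x))-u(x)\rceil .
\]
Then $\Delta u\le\Delta^*u<\Delta u+2$ and $\Delta\lceil u\rceil\le\Delta^*u$. It therefore suffices to find $u$ with growth $A$ and $\Delta^*u\le0$.

Say that $u$ has {\it tilt} $b\in\R^2$ if $u-Q_A-b\cdot x$ is $L$-periodic. For such $u$ and $v\in L$, the function $u(\cdot+v)-u$ is affine with integer slope. So $\Delta u$ and $\Delta^*u$ are $L$-periodic, as are the increments of $u$ along arcs modulo one.

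{\it Step 1: A sink.} Let $o=(0,0)$, $o'=(1,0)$ and $S=\{o,o'\}+L$. The arcs out of $o$ and $o'$ are
\[
o\to o',\qquad o\to y_1=(-1,0),\qquad o'\to y_2=(1,1),\qquad o'\to y_3=(1,-1).
\]
Let $\mathcal U_b$ consist of the functions of tilt $b$ with $u(o)=u(o')=0$ and $\Delta^*u\le0$ off $S$. We need an element of some $\mathcal U_b$ which is nonpositive at $y_1$, $y_2$ and $y_3$.

For $\gamma\in\R$, let $h_{b,\gamma}$ be the function of tilt $b$ which vanishes at $o$ and $o'$ and has $\Delta h_{b,\gamma}=-\gamma$ off $S$. It exists and is unique because $\Z^2/L$ is finite and strongly connected. We have $h_{b,2}\in\mathcal U_b$, and by the minimum principle every element of $\mathcal U_b$ is at least $h_{b,0}$. Also, $\mathcal U_b$ is closed under pointwise minima, and under limits because the ceiling is lower semicontinuous. So $\mathcal U_b$ has a least element $u_b$, with $h_{b,0}\le u_b\le h_{b,2}$.

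The sets
\[
C_i=\{b\in\R^2:u_b(y_i)\le0\},\qquad i=1,2,3,
\]
are closed. Indeed, if $b_n\to b$, then a subsequence of $u_{b_n}$ converges to an element of $\mathcal U_b$, and this limit is at least $u_b$.

{\it Step 2: The sets $C_i$ cover the plane.} Suppose that $u=u_b$ is positive at all three $y_i$. We assign to each arc $x\to y$ a weight $w(x,y)\ge0$, which is $L$-periodic and congruent to $u(y)-u(x)$ modulo one.

For the arcs out of $o$ and $o'$, put $w(x,y)=u(y)$. The two weights out of each of these sites sum to $\Delta u$ there.

We treat the other sites one $L$-class at a time. Let $X$ be the union of the untreated classes. Let $\tilde u=u-\epsilon1_X$, where $\epsilon>0$ is so small that $\lceil d+\epsilon\rceil=\lfloor d\rfloor+1$ for every increment $d$ of $u$ along an arc. By minimality $\tilde u\notin\mathcal U_b$. Since $\Delta^*\tilde u\le\Delta^*u$ off $X$, there is an $x\in X$ with $\Delta^*\tilde u(x)\ge1$. For the two arcs out of $x$ define
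\[
w(x,y)=u(y)-u(x)+1-\lceil\tilde u(y)-\tilde u(x)\rceil .
\]
These weights are nonnegative, they are positive when $y\in X$, and their sum is at most $\Delta u(x)+1$. Now remove the class of $x$ from $X$ and repeat.

The total weight of each cycle in \eqref{eq:cycles} is an integer, and we claim it is positive. If the cycle meets $S$, it contains a translate of one of the arcs $o\to y_1$, $o'\to y_2$, $o'\to y_3$, and these have positive weight. Otherwise, the arc leaving the site of the cycle which was treated first has positive weight.

Modulo $L$ there are $mr$ cycles, and $kr-2$ sites outside $S$. Summing the weights by cycles and then by sites, and using \eqref{eq:sum}, gives
\[
mr\le r(\tau(A)-1)+kr-2 .
\]
This says that $r\tau(A)\ge2$, contrary to the hypothesis.

{\it Step 3: A common point.} The function $\ell_b=h_{b,\gamma}-h_{0,\gamma}$ does not depend on $\gamma$ and is linear in $b$. It equals $b\cdot x$ plus a periodic function, vanishes at $o$ and $o'$, and is harmonic off $S$. By Step 1, $u_b(y_i)=\ell_b(y_i)+O(1)$ uniformly in $b$.

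Summing $\Delta\ell_b$ over a period gives $\ell_b(y_1)+\ell_b(y_2)+\ell_b(y_3)=0$. If all three terms vanish, then $\ell_b$ is harmonic everywhere, so its periodic part is constant. It is then an affine function vanishing at $o$, $o'$ and $y_2$, which forces $b=0$.

Hence $\{b:\ell_b(y_i)\le R\text{ for }i=1,2,3\}$ is a triangle for $R>0$. For large $R$, the set $C_i$ misses the side on which $\ell_b(y_i)=R$. The KKM lemma gives $b\in C_1\cap C_2\cap C_3$, and for this tilt $\Delta^*u_b\le0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peaks}]
Proposition \ref{prop:exist} applies to every rational $A$ with $\tau(A)\le0$, and Lemma \ref{lem:closed} then gives the half-space.

Let $P$ satisfy \eqref{eq:peak}, and let $L=\{v\in\Lambda:Pv\in\Z^2\}$. Write the map $v\mapsto Pv$ as a matrix $N$ in a basis of $\Lambda$, so that $\det N=\pm k\det P$. The covolume of $P\Lambda+\Z^2$ is the greatest common divisor of the $2\times2$ minors of $[\,I\ N\,]$. Up to sign these minors are $1$, the entries of $N$, and $\det N$, and by \eqref{eq:peak} they all lie in $\frac1r\Z$. Since $\Lambda/L\cong(P\Lambda+\Z^2)/\Z^2$, it follows that $[\Lambda:L]\le r$. Thus $[\Lambda:L]\,\tau(P)\le1$, and $P\in\Gamma_k$ by Proposition \ref{prop:exist}. Its cone lies in $\Gamma_k$ by Lemma \ref{lem:closed}.
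\end{proof}

\section{Infinitely many maximal matrices}\label{sec:infinite}

Throughout this section $k\ge3$. We first show that the only cones of $\Gamma_k$ which contain $H_\infty$ point in the directions of $0$ and $E$. Note that $0-H_\infty=e_1e_1^T$ and $E-H_\infty=\frac1k(e_1+e_2)(e_1+e_2)^T$.

\begin{lemma}\label{lem:rays}
If $\xi\ne0$ and $H_\infty+\xi\xi^T\in\Gamma_k$, then $\xi$ is parallel to $e_1$ or to $e_1+e_2$.
\end{lemma}

\begin{proof}
Let $v_1=(1,-1)$ and $v_2=(1,m)$, which form a basis of $\Lambda$, and let
\[
\mathcal O=\Z^2+\{y\in\R^2:\ 0<y\cdot v_1<1,\ \ 1<y\cdot v_2<k\}.
\]
Suppose $\xi$ is parallel to neither vector, and let $G$ be normalized with growth $\xi\xi^T$.

{\it Step 1: Every line parallel to $\xi$ meets $\mathcal O$.} Use the coordinates $(s,t)=(y\cdot v_1,y\cdot v_2)$. In the strip $n<s<n+1$, where $n\in\Z$, the complement of $\mathcal O$ consists of the unit squares $t\in[n,n+1]+k\Z$. A line parallel to $\xi$ crosses every strip, since $\xi\cdot v_1\ne0$. If it avoids $\mathcal O$, it crosses each strip within one square. As $k\ge3$, the closed squares of consecutive strips meet only at the corners $(n,n+kj)$ with $j\in\Z$. So the line has slope one. This means $\xi\cdot(v_2-v_1)=0$, that is, $\xi$ is parallel to $e_1$, a contradiction.

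By compactness of $\R^2/\Z^2$, there are $T>0$ and a smooth $\Z^2$-periodic function $\chi:\R^2\to[0,1]$ with two properties. First, $\chi=1$ off $\mathcal O$. Second, for every $y$ there is $\sigma\in[-T,T]$ with $\chi(y+\sigma\xi)=0$.

{\it Step 2: A contact point with slope in $\mathcal O$.} Let $\xi'$ be $\xi$ rotated by a right angle, and let $\epsilon>0$. The function
\[
G(x)-\sigma\,\xi\cdot x+\sigma^2+\frac\epsilon2(\xi'\cdot x)^2+2T^2\chi\big(\sigma\xi-\epsilon(\xi'\cdot x)\xi'\big)
\]
tends to $+\infty$ at infinity on $\Lambda\times\R$, so it has a minimizer $(z,\sigma)$. Put $y=\sigma\xi-\epsilon(\xi'\cdot z)\xi'$.

With $x=z$ fixed, the function equals $(\sigma-\frac12\xi\cdot z)^2+2T^2\chi$ up to a constant, and this expression is at most $T^2$ for some $\sigma$. So $\chi(y)\le\frac12$. In particular the distance from $y$ to the complement of $\mathcal O$ is bounded below independently of $\epsilon$. Varying $x$ instead gives
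\[
G(z\pm v_i)-G(z)\ge\pm y\cdot v_i-C\epsilon\qquad(i=1,2),
\]
with $C$ independent of $\epsilon$.

{\it Step 3: Contradiction.} Take $\epsilon$ small. Subtract an integer affine function from $G$ so that $G(z)=0$, $0<y\cdot v_1<1$ and $1<y\cdot v_2<k$. By integrality,
\[
G(z+v_1)\ge1,\qquad G(z+v_2)\ge2,\qquad G(z-v_1)\ge0,\qquad G(z-v_2)\ge1-k .
\]
The site $z\pm e_1$ lies on the column segment from $z\pm v_1$ to $z\pm v_2$, one step from the former. By (N2),
\[
G(z+e_1)\ge\frac{m+2}k>1,\qquad G(z-e_1)\ge\frac{1-k}k>-1 .
\]
Hence $G(z+e_1)+G(z-e_1)\ge2$, contradicting (N1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For $j\ge1$ let $r_j=j(mj-1)$. Define $P_j=H_\infty+B_j$, where
\[
r_j\,x^TB_jx=(j+1)x_1^2-2j\,x_1(x_1+x_2)+\frac jk(x_1+x_2)^2 .
\]
Direct computation gives
\[
\tau(P_j)=\frac1{r_j},\qquad r_jP_j\Lambda\subset\Z^2,\qquad r_jk\det P_j=-j-1 .
\]
So $P_j$ is a peak and lies in $\Gamma_k$ by Theorem \ref{thm:peaks}. Moreover $P_j\to H_\infty$ as $j\to\infty$.

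By Lemma \ref{lem:closed}, the set $\{A\in\Gamma_k:A\ge P_j\}$ is compact. A point $A_j$ of it with the largest value of $\tau$ is a maximal element of $\Gamma_k$, and $\tau(A_j)>0$. The sequence $A_j$ is bounded.

Suppose the $A_j$ lie in finitely many classes modulo $\mathcal L$. Then a single matrix $A$ equals $A_j$ for infinitely many $j$, and so $A\ge H_\infty$. By Lemmas \ref{lem:closed} and \ref{lem:rays}, the matrix $A-H_\infty$ is a multiple of $e_1e_1^T$ or of $(e_1+e_2)(e_1+e_2)^T$. Its quadratic form therefore vanishes at $e_2$ or at $e_1-e_2$. But the quadratic form of $B_j$ is positive at both of these vectors, which contradicts $A\ge P_j$.
\end{proof}

\end{document}
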